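\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cSH}{\mathcal{SH}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\GrFrob}{GrFrob}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Stir}{Stir}
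\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Fr}{Fr}

\title[From superspace Vandermondes to harmonic forms]{A flat deformation from superspace Vandermondes\\ to harmonic differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the superspace Vandermonde modules of Rhoades--Wilson and the harmonic differential forms of the symmetric group are two fibers of one explicit flat family. This solves the open problem of connecting them. We find the singular parameters exactly and present every other fiber by generators and relations. As consequences, Swanson's Generic Pieri Rule and the coinvariant relations generate all relations among his harmonic forms, the harmonic $r$-forms are the Chow ring of a smooth variety, and the generalized coinvariant algebras of Haglund--Rhoades--Shimozono are filtered by Tanisaki quotients.
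\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview of results}

Two different spaces of polynomial differential forms realize the $t=0$ case of the Delta Conjecture. The first is the space $V_{n,k}$ of derivatives of a superspace Vandermonde \cite{RW20}. It is a copy of the generalized coinvariant algebra $\cR_{n,k}$ of \cite{HRS}. The second is the space $\cSH_n^{n-k}$ of harmonic $(n-k)$-forms. Its graded character, predicted by the Fields Conjectures and Zabrocki \cite{Zab}, was found by Murai--Rhoades--Wilson \cite{MRW}, building on \cite{RW24,ACKMR}. The two characters agree, but they were computed separately, and the spaces are not isomorphic as modules over the partial derivatives. Swanson \cite{Swa} records the open problem of connecting the two constructions.

Our main result, Theorem~\ref{thm:family}, solves this problem. We insert a parameter $s$ into the equations for harmonic forms. The solution space is $\cSH_n^{n-k}$ at $s=1$ and $V_{n,k}$ at $s=0$, and it varies flatly away from an explicit finite set of negative rational numbers. The reason is that all of these spaces come from a single Cohen--Macaulay module, cut down by different systems of parameters.

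Structure can now be carried along the family. We obtain a presentation of each fiber (Theorem~\ref{thm:presentation}), generators for all relations among the harmonic forms of \cite{Swa} (Corollary~\ref{cor:Pieri}), a geometric model (Theorem~\ref{thm:Chow}), and filtrations by Tanisaki quotients (Theorem~\ref{thm:filtration}). The character formula of \cite{MRW} and the operator theorem of \cite{RW24} also follow. These two results are not new, and we do not use them.

\subsection{Harmonic differential forms}

Let $S=\bC[x_1,\dots,x_n]$, and let $\Omega$ be the exterior algebra over $S$ on $\theta_1,\dots,\theta_n$. The $r$-forms $\Omega^r$ have an $S$-basis of increasing products $\theta_J$ with $J\subset[n]$ and $|J|=r$. ``Degree'' always means degree in the $x_i$. The group $\fS_n$ permutes the $x_i$ and the $\theta_i$ together. For $u\in S$, write $\partial_u=u(\partial_{x_1},\dots,\partial_{x_n})$, and let $\partial_{\theta_i}$ be the interior product. Set
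\[
  \kappa_j\coloneqq\sum_{i=1}^n\partial_{x_i}^j\partial_{\theta_i},
  \qquad
  \dif_j\coloneqq\sum_{i=1}^n\partial_{x_i}^j\theta_i .
\]
By Solomon's theorem \cite{Sol}, the power sums $p_j$ and their differentials generate the invariant forms. Hence the \emph{harmonic $r$-forms} are
\[
  \cSH_n^r=\{\omega\in\Omega^r : \kappa_j\omega=0\ (j\ge0),\ \ \partial_{p_j}\omega=0\ (j\ge1)\}.
\]
Let $\Delta_n$ be the Vandermonde determinant, and put $\dif_I=\dif_{i_1}\cdots\dif_{i_r}$ for $I=\{i_1<\dots<i_r\}$. Swanson--Wallach \cite{SW} proved that the forms $\dif_I\Delta_n$ with $I\subset[n-1]$ are a basis of the alternating harmonic forms.

From now on we fix $1\le k\le n$ and set
\[
  r\coloneqq n-k,\qquad N\coloneqq k!\,\Stir(n,k),\qquad D\coloneqq\binom k2+r(k-1),
\]
where $\Stir(n,k)$ counts partitions of $[n]$ into $k$ blocks.

\subsection{Superspace Vandermondes}

The \emph{generalized coinvariant algebra} is
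\[
  \cR_{n,k}\coloneqq S/\langle x_1^k,\dots,x_n^k,\ e_n,e_{n-1},\dots,e_{n-k+1}\rangle .
\]
It has dimension $N$ \cite{HRS}, and $\cR_n\coloneqq\cR_{n,n}$ is the classical coinvariant algebra. The \emph{superspace Vandermonde} is the $r$-form of degree $D$ given by
\[
  \delta_{n,k}\coloneqq\sum_{w\in\fS_n}\sgn(w)\,w\cdot
  \bigl(x_1^{k-1}\cdots x_r^{k-1}\cdot x_{r+1}^{k-1}x_{r+2}^{k-2}\cdots x_n^0\cdot\theta_1\cdots\theta_r\bigr).
\]
Let $V_{n,k}\coloneqq\{\partial_u\delta_{n,k}:u\in S\}$. Rhoades--Wilson \cite{RW20} proved that $u\mapsto\partial_u\delta_{n,k}$ induces a bijection $\cR_{n,k}\to V_{n,k}$. Thus
\begin{equation}\label{eq:RW}
  \dim V_{n,k}=N,\qquad \GrFrob(V_{n,k};q)=\rev_q\,\omega\GrFrob(\cR_{n,k};q),
\end{equation}
where $\rev_q$ reverses coefficients in $q$ and $\omega$ twists by the sign character.

\subsection{A family of harmonic spaces}

Let $\Lambda_k$ be the ring of symmetric polynomials in new variables $z_1,\dots,z_k$, and let $\cT\coloneqq S\otimes\Lambda_k$. The group $\fS_n$ fixes $\Lambda_k$. A basis form $\theta_J\in\Omega^r$ omits exactly $k$ indices, so we may let $u(x;z)\in\cT$ act on $\Omega^r$ by
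\[
  \partial_u(h\,\theta_J)\coloneqq
  \bigl(u(\partial_{x_1},\dots,\partial_{x_n};\ \partial_{x_i}:i\notin J)\,h\bigr)\,\theta_J .
\]

\begin{definition}
For $s\in\bC$ and $j\ge1$, put $\beta_j(s)\coloneqq(1-s)\,p_j(z)+s\,p_j(x)\in\cT$. Thus $\partial_{\beta_j(s)}$ acts on the coefficient of $\theta_J$ as $\sum_{i\notin J}\partial_{x_i}^j+s\sum_{i\in J}\partial_{x_i}^j$. Define
\[
  \cH(s)\coloneqq\{\omega\in\Omega^r:\kappa_j\omega=0\ (j\ge0),\ \ \partial_{\beta_j(s)}\omega=0\ (j\ge1)\}.
\]
The \emph{singular set} $\Sigma$ is empty if $r=0$, and otherwise
\[
  \Sigma\coloneqq\{-u/v : 1\le u<k,\ 1\le v\le r\}\cup\{-k/r\}.
\]
\end{definition}

Each $\cH(s)$ is graded and is stable under $\fS_n$ and the partial derivatives.

\begin{theorem}\label{thm:family}
\
\begin{enumerate}
\item[(i)] We have $\cH(0)=V_{n,k}$ and $\cH(1)=\cSH_n^{r}$.
\item[(ii)] The space $\cH(s)$ is finite-dimensional if and only if $s\notin\Sigma$.
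\item[(iii)] The spaces $\cH(s)$ form an algebraic vector bundle over $\bC\setminus\Sigma$, and every fiber has the graded Frobenius series \eqref{eq:RW}.
\item[(iv)] Transport along $0\le s\le1$ gives a canonical degree-preserving $\fS_n$-equivariant isometry $V_{n,k}\to\cSH_n^r$.
\end{enumerate}
\end{theorem}

In (iv) we use the usual inner product on forms, which is recalled in Section~\ref{sec:module}.

\begin{example}
Let $n=3$ and $k=2$, so that $\Sigma=\{-1,-2\}$. For $s\notin\Sigma$, the top degree of $\cH(s)$ is spanned by
\[
  \sum_{\text{cyclic}}(x_2-x_3)\Bigl(x_1-\frac s2(x_2+x_3)\Bigr)\theta_1 .
\]
This is proportional to $\delta_{3,2}$ at $s=0$ and to $\dif_1\Delta_3$ at $s=1$.
\end{example}

\begin{remark}
The family is not constant as a family of $S$-modules. If $2\le k<n$, then $e_1\ne0$ in $\cR_{n,k}$, so $\partial_{e_1}$ annihilates $\cSH_n^r$ but not $V_{n,k}$.
\end{remark}

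\subsection{Presentations}

Consider the polynomials
\[
  f(t)\coloneqq\prod_{i=1}^n(t-x_i),\qquad g(t)\coloneqq\prod_{b=1}^k(t-z_b)
\]
in $\cT[t]$. Let $A$ be the quotient of $\cT$ by $g(x_1),\dots,g(x_n)$ and by the coefficients of the remainder of $f$ on division by $g$. Set
\[
  A(s)\coloneqq A/\langle\beta_1(s),\dots,\beta_k(s)\rangle .
\]
Since $p_1(z),\dots,p_k(z)$ generate $\Lambda_k$, we have $g(t)=t^k$ in $A(0)$. Hence $A(0)=\cR_{n,k}$.

\begin{theorem}\label{thm:presentation}
Suppose $s\notin\Sigma$. The degree $D$ component of $\cH(s)$ is spanned by one alternating form $\delta(s)$, and $u\mapsto\partial_u\delta(s)$ induces a bijection $A(s)\to\cH(s)$.
\end{theorem}

Swanson \cite{Swa} found two families of relations among the derivatives of the $\dif_I\Delta_n$, and he gave a further relation lying in neither. The first family is his Generic Pieri Rule. Theorem~\ref{thm:presentation} at $s=1$ shows that it implies all the others. For $K\subset[n]$, write $e_j(K)$ for the elementary symmetric polynomial in the $x_i$ with $i\in K$.

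\begin{corollary}\label{cor:Pieri}
Take the free $\cR_n$-module on symbols $[I]$, where $I\subset[n-1]$ and $|I|=r$. The map $u[I]\mapsto\partial_u\dif_I\Delta_n$ is onto $\cSH_n^r$. Its kernel is generated by the elements
\begin{equation}\label{eq:Pieri}
  \sum_J(-1)^d\,e_{k-d}([n]\setminus\{i\})\,[J]
\end{equation}
for all $i\in[n]$ and all $I=\{i_1<\dots<i_r\}\subset[n-1]$. Here $J=\{j_1<\dots<j_r\}$ ranges over the sets with $i_1\le j_1<i_2\le j_2<\dots<i_r\le j_r<n$, and $d=\sum_a(j_a-i_a)$.
\end{corollary}

\subsection{Chow rings}

Pawlowski--Rhoades \cite{PR} identified $\cR_{n,k}$ with the cohomology of the variety $X_{n,k}$ of $n$-tuples of lines spanning $\bC^k$. Its counterpart for harmonic forms is
\[
  Y_{n,k}\coloneqq\{(\ell_1,\dots,\ell_n,U):\ell_1\oplus\dots\oplus\ell_n=\bC^n,\ \dim U=r,\ \ell_i\not\subset U\text{ for all }i\},
\]
where the $\ell_i$ are lines and $U$ is a subspace of $\bC^n$. All Chow rings below have complex coefficients.

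\begin{theorem}\label{thm:Chow}
We have $\CH^*(X_{n,k})\cong A(0)$ and $\CH^*(Y_{n,k})\cong A(1)$. In particular, $\cSH_n^r$ is a free $\CH^*(Y_{n,k})$-module of rank one. Up to sign, the forms $\dif_I\Delta_n$ correspond to Schubert classes pulled back from the Grassmannian of subspaces $U$.
\end{theorem}

The two varieties are frame bundles of different vector bundles over a common base. The same construction realizes $A(s)$ for every rational $s\ge0$. This gives the geometric explanation requested in \cite{Swa}: the Generic Pieri Rule says that the locus $\ell_i\subset U$ has been removed.

\subsection{Tanisaki filtrations}

For $\mu\vdash n$, the \emph{Tanisaki quotient} $\cR_\mu=S/\cI_\mu$ is defined by
\[
  \cI_\mu\coloneqq\Bigl\langle e_j(K): K\subset[n],\ \ j>|K|-\sum_b\max(\mu_b-n+|K|,\,0)\Bigr\rangle .
\]
It has dimension $n!/\prod_b\mu_b!$ \cite{Tan,GP}. Haglund--Rhoades--Shimozono expanded the character of $\cR_{n,k}$ in the characters of the $\cR_\mu$, and they asked for a corresponding filtration \cite[Problem~7.1]{HRS}. That problem motivated \cite{Swa}. Let $m_i(\mu)$ be the number of parts of $\mu$ equal to $i$. When $\mu$ has $k$ parts, put
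\[
  c(\mu)\coloneqq\sum_{a,b\,:\,\mu_a>\mu_b}(\mu_a-\mu_b-1),\qquad
  P_\mu(q)\coloneqq q^{c(\mu)}\binom{k}{m_1(\mu),\dots,m_n(\mu)}_q .
\]

\begin{theorem}\label{thm:filtration}
Suppose $s\notin\Sigma$. Then $A(s)$ has a filtration by graded $\fS_n$-stable ideals whose successive quotients are, as graded modules over $S$ and $\fS_n$, shifts of the $\cR_\mu$ with $\ell(\mu)=k$. The shifts of $\cR_\mu$ which occur have generating function $P_\mu(q)$.
\end{theorem}

At $s=0$ this filters $\cR_{n,k}$. By Theorem~\ref{thm:presentation}, it filters every nonsingular fiber $\cH(s)$ with the same list of factors. Our proof uses the character expansion of \cite{HRS}, so it does not reprove that expansion.

\subsection{Paper organization}

Section~\ref{sec:module} introduces the Cohen--Macaulay module behind the family. Section~\ref{sec:parameters} studies the ring $A$ and its systems of parameters. Theorem~\ref{thm:family} is proved in Section~\ref{sec:family}, and Theorem~\ref{thm:presentation} and Corollary~\ref{cor:Pieri} in Section~\ref{sec:presentation}. Sections~\ref{sec:Chow} and~\ref{sec:filtration} treat the geometry and the filtrations. Section~\ref{sec:further} lists what we leave open.

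\section{A determinantal module}\label{sec:module}

We begin by passing from spaces of solutions to quotient modules. The bilinear form
\[
  \langle h\theta_J,h'\theta_K\rangle\coloneqq
  \begin{cases}(\partial_hh')(0)&J=K,\\0&J\ne K\end{cases}
\]
is $\fS_n$-invariant and is positive definite on real forms. Under it, $\kappa_j$ is adjoint to left multiplication by
\[
  \eta_j\coloneqq\sum_{i=1}^nx_i^j\theta_i .
\]
For $u\in\cT$, the operator $\partial_u$ is adjoint to $h\theta_J\mapsto u(x;\,x_i:i\notin J)\,h\theta_J$. The latter operators make $\Omega^r$ a $\cT$-module. Define
\[
  M\coloneqq\Omega^r\Big/\sum_{j\ge0}\eta_j\,\Omega^{r-1}.
\]

The $\cT$-action descends to $M$. Indeed, $p_j(x)-p_j(z)$ acts as the even derivation $\sum_ix_i^j\theta_i\partial_{\theta_i}$ of $\Omega$, which sends $\eta_l$ to $\eta_{j+l}$, and the $p_j(z)$ generate $\Lambda_k$. Consequently,
\begin{equation}\label{eq:dual}
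  \cH(s)\text{ is the graded dual of }M(s)\coloneqq M\Big/\sum_{j\ge1}\beta_j(s)M,
\end{equation}
compatibly with $\cT$ and $\fS_n$.

Let $\Pi$ be the set of partitions $\pi$ of $[n]$ into $k$ blocks $B_1,\dots,B_k$. Let $\fp_\pi\subset S$ be generated by the $x_i-x_{i'}$ with $i$ and $i'$ in a common block. We identify $S_\pi\coloneqq S/\fp_\pi$ with $\bC[z_1,\dots,z_k]$ by sending $x_i$ to $z_b$ for $i\in B_b$. This makes $S_\pi$ a $\cT$-algebra, independently of the numbering of the blocks.

\begin{lemma}\label{lem:CM}
The $S$-module $M$ has projective dimension at most $r$, and its support is contained in $\bigcup_{\pi\in\Pi}V(\fp_\pi)$.
\end{lemma}

\begin{proof}
This is clear for $r=0$, so let $r\ge1$. If $|K|=r-1$, then $\eta_j\theta_K=\sum_{i\notin K}x_i^j\theta_i\theta_K$ involves $k+1$ indices $i$. Dividing $t^j$ by $\prod_{i\notin K}(t-x_i)$ shows that $\eta_j\theta_K$ is an $S$-linear combination of $\eta_0\theta_K,\dots,\eta_k\theta_K$. So only $\eta_0,\dots,\eta_k$ are needed to define $M$.

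Let $F=S^{k+1}$, and let $\varphi\colon F\to\Omega^1$ send the basis to $\eta_0,\dots,\eta_k$. Then $M$ is the cokernel of the last map in the Koszul complex
\begin{equation}\label{eq:complex}
  0\to\Gamma^rF\to\Gamma^{r-1}F\otimes\Omega^1\to\dots\to F\otimes\Omega^{r-1}\to\Omega^r,
\end{equation}
where $\Gamma^a$ denotes a divided power. The matrix of $\varphi$ is an $n\times(k+1)$ Vandermonde matrix. It drops rank precisely at the points with at most $k$ distinct coordinates. These points form $\bigcup_\pi V(\fp_\pi)$, which has codimension $r$.

Localize at a prime outside this locus. Then $\varphi$ is split injective with free cokernel of rank $r-1$. The complex \eqref{eq:complex} therefore resolves the $r$th exterior power of that cokernel, which is zero. This proves the claim about the support. It also shows that the length $r$ complex \eqref{eq:complex} is exact at all primes of height less than $r$. By the Peskine--Szpiro acyclicity lemma, it is a resolution of $M$.
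\end{proof}

The resolution \eqref{eq:complex} is one of the generalized Eagon--Northcott complexes of Buchsbaum--Eisenbud; see \cite[\S A2.6]{Eis}.

For $\pi\in\Pi$, put $\vartheta_b=\sum_{i\in B_b}\theta_i$, and define $\rho_\pi\colon\Omega^r\to S_\pi$ by
\[
  \omega\,\vartheta_1\cdots\vartheta_k\equiv\rho_\pi(\omega)\,\theta_1\cdots\theta_n\pmod{\fp_\pi}.
\]
We have $\rho_\pi(\theta_J)=\pm1$ if $[n]\setminus J$ meets each block once, and $\rho_\pi(\theta_J)=0$ otherwise. Thus $\rho_\pi$ is surjective and $\cT$-linear. It factors through $M$, since $\eta_j\equiv\sum_bz_b^j\vartheta_b$ modulo $\fp_\pi$.

\begin{lemma}\label{lem:embed}
The $S$-module $M$ is Cohen--Macaulay of dimension $k$, and the map
\[
  (\rho_\pi)_{\pi\in\Pi}\colon M\to\prod_{\pi\in\Pi}S_\pi
\]
is injective.
\end{lemma}

\begin{proof}
Since $M\ne0$, Lemma~\ref{lem:CM} and the Auslander--Buchsbaum formula give the first claim. Every associated prime of $M$ is then one of the $\fp_\pi$. It suffices to show that $\rho_\pi$ becomes injective after localizing at $\fp=\fp_\pi$.

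Choose $C\subset[n]$ meeting each block once, and let $J=[n]\setminus C$. The Vandermonde determinant in the $x_c$ with $c\in C$ is a unit in $S_\fp$. Modulo $\eta_0,\dots,\eta_{k-1}$, we may therefore write each $\theta_c$ in terms of the $\theta_i$ with $i\in J$. So $\theta_J$ generates $M_\fp$.

The form $\sum_{i\in J}\prod_{c\in C}(x_i-x_c)\,\theta_i$ is an $S$-linear combination of $\eta_0,\dots,\eta_k$. Multiplying it by $\theta_{J\setminus\{i\}}$ gives $\prod_{c\in C}(x_i-x_c)\,\theta_J=0$ in $M$ for each $i\in J$. All factors are units in $S_\fp$, except the one with $c$ in the block of $i$. These exceptional factors generate $\fp$, so $M_\fp$ has length at most one. It surjects onto the field $(S_\pi)_\fp$, so this surjection is an isomorphism.
\end{proof}

\section{Systems of parameters}\label{sec:parameters}

We next show that $A$ is the ring of operators which acts faithfully on $M$, and we decide when the $\beta_j(s)$ form a system of parameters. After extending scalars to $\bC[z_1,\dots,z_k]$, the ring $A$ is the torus-equivariant cohomology of $X_{n,k}$; compare \cite{PR,CMR}. We include the short argument that we need.

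\begin{lemma}\label{lem:ring}
The map $\cT\to\prod_{\pi\in\Pi}S_\pi$ induces an embedding of $A$. The ring $A$ is a free $\Lambda_k$-module of rank $N$. Moreover, $M$ is a Cohen--Macaulay $A$-module of dimension $k$, and its rank over $\Lambda_k$ is $N$.
\end{lemma}

\begin{proof}
In $S_\pi$, every $x_i$ is a root of $g$, and $g$ divides $f$. Hence the map factors through $A$. Call its image $\bar A$.

Let $L$ be the fraction field of $\Lambda_k$. Each $S_\pi\otimes_{\Lambda_k}L$ is a field of degree $k!$ over $L$. The algebra $\bar A\otimes L$ surjects onto these fields. The kernels are distinct, because they pull back to the distinct primes $\fp_\pi$ of $S$. By the Chinese remainder theorem, $\bar A\otimes L$ is the product of the fields, so $\bar A$ has rank $N$.

On the other hand, $A(0)=\cR_{n,k}$ has dimension $N$. By the graded Nakayama lemma there are surjections $\Lambda_k^N\to A\to\bar A$. Their composite has a kernel of rank zero inside a free module, so both maps are bijective.

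By Lemma~\ref{lem:embed}, $M$ is an $A$-submodule of $\prod_\pi S_\pi$ which surjects onto each factor. It therefore has rank $N$ as well. Finally, $A$ is finite over $S$, so $M$ has the same depth and dimension over both rings.
\end{proof}

The image of $\beta_j(s)$ in $S_\pi$ is the weighted power sum
\begin{equation}\label{eq:weights}
  \sum_{b=1}^k w_b\,z_b^j,\qquad w_b\coloneqq1+s(|B_b|-1).
\end{equation}
Part (ii) of the next lemma is the familiar nondegeneracy condition for deformed power sums; compare \cite{SV}.

\begin{lemma}\label{lem:hsop}
\
\begin{enumerate}
\item[(i)] For all $s$, the ideal of $A$ generated by $\beta_1(s),\dots,\beta_k(s)$ contains every $\beta_j(s)$.
\item[(ii)] The quotient $S_\pi/\langle\beta_1(s),\dots,\beta_k(s)\rangle$ is finite-dimensional for all $\pi\in\Pi$ if and only if $s\notin\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g(z_b)=0$, equation \eqref{eq:weights} gives
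\[
  \beta_{j+k}(s)=\sum_{l=1}^k(-1)^{l-1}e_l(z)\,\beta_{j+k-l}(s)\qquad(j\ge1)
\]
in each $S_\pi$, and hence in $A$. This proves (i).

Suppose that the sums \eqref{eq:weights} for $1\le j\le k$ vanish at some $z\ne0$. Let $y_1,\dots,y_l$ be the distinct nonzero coordinates of $z$, and let $W_a$ be the sum of the $w_b$ with $z_b=y_a$. Then $\sum_aW_ay_a^j=0$ for $1\le j\le l$, so every $W_a$ is zero by the Vandermonde determinant. Conversely, if a nonempty set of blocks has total weight zero, then its indicator vector is a nonzero solution.

A set of $u$ blocks containing $u+v$ elements has total weight $u+sv$. As $\pi$ varies, the pairs $(u,v)$ which occur are $(k,r)$ and those with $1\le u<k$ and $0\le v\le r$. Hence a nonzero solution exists for some $\pi$ exactly when $s\in\Sigma$.
\end{proof}

\section{The deformation}\label{sec:family}

We can now prove the main theorem. The parameter $s$ affects the choice of a regular sequence, but it does not affect the module $M$.

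\begin{proof}[Proof of Theorem~\ref{thm:family}]
By Lemma~\ref{lem:hsop}(i), $M(s)$ is the quotient of $M$ by $\beta_1(s),\dots,\beta_k(s)$. It surjects onto the corresponding quotient of each $S_\pi$. If $s\in\Sigma$, it is therefore infinite-dimensional, and so is $\cH(s)$ by \eqref{eq:dual}.

Suppose $s\notin\Sigma$. By Lemmas~\ref{lem:ring} and~\ref{lem:hsop}(ii), the elements $\beta_1(s),\dots,\beta_k(s)$ are a homogeneous system of parameters for $A$. They form a regular sequence on the Cohen--Macaulay modules $A$ and $M$. They are $\fS_n$-invariant and have degrees $1,\dots,k$, so
\begin{equation}\label{eq:constant}
\begin{aligned}
  \GrFrob(M(s);q)&=\GrFrob(M;q)\prod_{j=1}^k(1-q^j),\\
  \GrFrob(A(s);q)&=\GrFrob(A;q)\prod_{j=1}^k(1-q^j).
\end{aligned}
\end{equation}
Neither right-hand side depends on $s$. Taking $s=0$, we see that $M$ is free over $\Lambda_k$, and its rank is $N$ by Lemma~\ref{lem:ring}. Hence $\dim\cH(s)=\dim A(s)=N$ for all $s\notin\Sigma$. This proves (ii).

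The equality $\cH(1)=\cSH_n^r$ holds by definition. We claim that $\delta_{n,k}\in\cH(0)$. Its coefficient of $\theta_J$ is a scalar multiple of $\prod_{j\in J}x_j^{k-1}$ times the Vandermonde determinant in the other $k$ variables. This coefficient is killed by $\sum_{i\notin J}\partial_{x_i}^j$ for every $j\ge1$.

Next, $\kappa_j$ commutes with $\fS_n$, so we may apply it to the monomial in the definition of $\delta_{n,k}$ before antisymmetrizing. In each resulting monomial, $k+1$ indices carry no $\theta$, and their exponents lie in $\{0,\dots,k-1\}$. Two of these exponents agree, so the monomial antisymmetrizes to zero. This proves the claim. It follows that $V_{n,k}\subset\cH(0)$. Both spaces have dimension $N$ by \eqref{eq:RW}, which gives (i).

The character in (iii) now follows from \eqref{eq:RW}, \eqref{eq:dual} and \eqref{eq:constant}. In each degree, $\cH(s)$ is the kernel of a matrix whose entries are polynomials in $s$ and whose rank is constant on $\bC\setminus\Sigma$. These kernels form a vector bundle, which proves (iii).

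For (iv), work with real forms of degree at most $D$. Let $E(s)$ be the orthogonal projection onto $\cH(s)$. It is smooth on $[0,1]$, which is disjoint from $\Sigma$. Let $\Phi$ solve $\Phi'=[E',E]\,\Phi$ with $\Phi(0)=1$. The commutator is skew-symmetric, preserves degree and commutes with $\fS_n$. So $\Phi$ is orthogonal, graded and equivariant. Differentiating $E^2=E$ gives $[[E',E],E]=E'$, so $\Phi^{-1}E\Phi$ is constant. Thus $\Phi(1)$ carries $\cH(0)$ onto $\cH(1)$.
\end{proof}

\section{Presentations and the Pieri relations}\label{sec:presentation}

The space $V_{n,k}$ is cyclic by construction. We transfer this property to the other fibers by means of the type of a Cohen--Macaulay module.

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
By \eqref{eq:dual}, the minimal number of generators of the $A$-module $\cH(s)$ is the dimension of the socle of $M(s)$. Since $\beta_1(s),\dots,\beta_k(s)$ is $M$-regular, this socle is isomorphic to $\Ext_A^k(\bC,M)$ \cite[Lemma~1.2.4]{BH}. Its dimension is therefore independent of $s\notin\Sigma$. At $s=0$ the dimension is one, because $\delta_{n,k}$ generates $\cH(0)$.

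So $\cH(s)$ is cyclic. Elements of $A$ of positive degree lower the degree of a form, so a generator spans the top component. By Theorem~\ref{thm:family}(iii), that component has degree $D$ and is alternating. We obtain a surjection $A(s)\to\cH(s)$ between spaces of dimension $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Pieri}]
The form $\dif_{[r]}\Delta_n$ is nonzero and harmonic \cite{SW}. Its degree is $\binom n2-\binom{r+1}2=D$, so we may take it as $\delta(1)$.

In $A(1)$ we have $f(t)=t^n$, by Lemma~\ref{lem:hsop}(i). Hence
\[
  A(1)=(\cR_n\otimes G)/\langle g(x_1),\dots,g(x_n)\rangle,
\]
where $G$ is the quotient of $\Lambda_k$ by the condition that $g$ divides $t^n$. This $G$ is the cohomology ring of a Grassmannian. It has the basis $\sigma_\lambda\coloneqq(-1)^{|\lambda|}s_{\lambda'}(z)$, where $\lambda$ has at most $r$ rows and at most $k$ columns. We identify $\sigma_\lambda$ with the symbol $[I]$, where
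\[
  I=\{1+\lambda_r,\ 2+\lambda_{r-1},\ \dots,\ r+\lambda_1\}\subset[n].
\]

Each coefficient of a harmonic form is killed by $\partial_{p_j(x)}$. On the coefficient of $\theta_J$, the element $p_j(z)$ therefore acts as $-\sum_{i\in J}\partial_{x_i}^j$, and $\sigma_\lambda$ acts as $s_\lambda(\partial_{x_i}:i\in J)$. Since
\[
  \dif_I\Delta_n=\sum_{|J|=r}\det\bigl(\partial_{x_j}^i\bigr)_{i\in I,\,j\in J}\,\Delta_n\,\theta_J,
\]
the bialternant formula gives
\begin{equation}\label{eq:Schubert}
  \partial_{\sigma_\lambda}\dif_{[r]}\Delta_n=\dif_I\Delta_n .
\end{equation}

By Theorem~\ref{thm:presentation}, the map $\cR_n\otimes G\to\cSH_n^r$ is onto, and its kernel is generated over $\cR_n$ by the elements $g(x_i)\sigma_\lambda$. Now $g(x_i)=\sum_{d=0}^kx_i^{k-d}\sigma_{(d)}$. The classical Pieri rule then gives
\[
  g(x_i)\,[I]=\sum_Jx_i^{k-d}\,[J],
\]
summed over $i_1\le j_1<i_2\le j_2<\dots<i_r\le j_r\le n$, with $d=\sum_a(j_a-i_a)$.

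If $n\in J$, then $\dif_J\Delta_n=0$, since $\Delta_n$ has degree $n-1$ in each variable. We may therefore set these symbols $[J]$ equal to zero. This removes the relations with $n\in I$, and it imposes $j_r<n$ in the others. Finally, $x_i^m=(-1)^me_m([n]\setminus\{i\})$ in $\cR_n$. The remaining relations are thus $(-1)^k$ times the elements \eqref{eq:Pieri}.
\end{proof}

\section{A geometric model}\label{sec:Chow}

We now realize the rings $A$ and $A(s)$ geometrically, using equivariant Chow rings \cite{EG}.

\begin{proof}[Proof of Theorem~\ref{thm:Chow}]
Let $\bT=(\bC^\times)^n$ act on $\bC^n=L_1\oplus\dots\oplus L_n$, where the $L_i$ are the coordinate lines. Let $\Gr$ be the Grassmannian of $r$-dimensional subspaces $U$, and let $Q=\bC^n/U$ be the quotient bundle. Put $x_i=c_1^\bT(L_i)$, and let $z_1,\dots,z_k$ be the equivariant Chern roots of $Q$. The Grassmann bundle formula presents $\CH_\bT^*(\Gr)$ as $\cT$ modulo the condition that $g$ divides $f$.

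Let $\Gr^\circ$ be the complement of the loci $C_i=\{L_i\subset U\}$. If $r=0$, these loci are empty and $g=f$, so $\CH_\bT^*(\Gr^\circ)=A$. Suppose $r\ge1$. Then $C_i$ is a Grassmannian of codimension $k$, and it is the zero scheme of the map $L_i\to Q$. Its class is $\pm g(x_i)$. Its equivariant Chow ring is generated by the restrictions of the $x_j$ and of the Chern classes of $Q$. By the projection formula, the classes supported on $C_i$ form the ideal $\langle g(x_i)\rangle$. Excision now gives
\[
  \CH_\bT^*(\Gr^\circ)=A .
\]

For an equivariant vector bundle $E$ on $\Gr^\circ$, let $\Fr(E)$ be its frame bundle. By Grothendieck's formula \cite{Gro}, $\CH^*_\bT(\Fr(E))$ is the quotient of $A$ by the Chern classes of $E$ of positive degree. Equivalently, it is the quotient by the power sums of the Chern roots of $E$. For $E=Q^{\oplus a}\oplus U^{\oplus b}$ with $a\ge1$ and $b\ge0$, these power sums are $a\,\beta_j(b/a)$. Hence
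\[
  \CH_\bT^*\bigl(\Fr(Q^{\oplus a}\oplus U^{\oplus b})\bigr)=A(b/a).
\]

A point of $\Fr(Q)$ is a surjection $\bC^n\to\bC^k$ which kills no $L_i$. The torus acts freely on these, with quotient $X_{n,k}$. The bundle $\bC^n$ has the same Chern classes as $Q\oplus U$. Its frame bundle is $\Gr^\circ\times GL_n$, on which $\bT$ acts freely, and $(U,\gamma)\mapsto(\gamma L_1,\dots,\gamma L_n,\gamma U)$ identifies the quotient with $Y_{n,k}$. This proves both isomorphisms. The remaining statements follow from Theorem~\ref{thm:presentation} and \eqref{eq:Schubert}.
\end{proof}

\section{Tanisaki filtrations}\label{sec:filtration}

We filter the ring $A$ by restricting functions to one block type at a time, and then pass to the fibers. This follows the method of Feigin--Stoyanovsky \cite{FS}, in which one specializes variables, locates forced zeros and compares characters.

We first rewrite the expansion of \cite[Thm.~6.14]{HRS}. Let $b(\mu)=\sum_a(a-1)\mu_a$. The Hall--Littlewood function $Q'_\mu$ satisfies $\GrFrob(\cR_\mu;q)=q^{b(\mu)}Q'_\mu(q^{-1})$ \cite{GP}, and the expansion reads
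\[
  q^D\GrFrob(\cR_{n,k};q^{-1})=\sum_{\ell(\mu)=k}q^{b(\mu)-\binom k2}\binom k{m_1(\mu),\dots,m_n(\mu)}_qQ'_\mu(q).
\]
The $q$-multinomial coefficient is palindromic, of degree $\#\{(a,b):\mu_a>\mu_b\}$. Also $D+\binom k2-2b(\mu)=\sum_{a<b}(\mu_a-\mu_b)$. Inverting $q$ therefore gives
\[
  \GrFrob(\cR_{n,k};q)=\sum_{\ell(\mu)=k}P_\mu(q)\GrFrob(\cR_\mu;q).
\]

Let $Z_\mu\subset\bC[z_1,\dots,z_k]$ consist of the polynomials fixed by all permutations which preserve $(\mu_1,\dots,\mu_k)$. It is a polynomial ring, with generators of degrees $1,\dots,m_i(\mu)$ for each $i$. By \eqref{eq:constant} at $s=0$,
\begin{equation}\label{eq:count}
  \GrFrob(A;q)=\sum_{\ell(\mu)=k}q^{c(\mu)}\Hilb(Z_\mu;q)\GrFrob(\cR_\mu;q).
\end{equation}

Let $\Pi_\mu\subset\Pi$ consist of the set partitions with block sizes $\mu$, and number their blocks so that $|B_b|=\mu_b$. Then $Z_\mu$ embeds diagonally in $\prod_{\pi\in\Pi_\mu}S_\pi$. Let $A_\mu$ be the subring of this product generated by $Z_\mu$ and the $x_i$. It contains the image of $A$. The next lemma is a form of the equivariant Tanisaki presentation; compare \cite{GP,AH}.

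\begin{lemma}\label{lem:Tanisaki}
The ring $A_\mu$ is free over $Z_\mu$, and its quotient by the elements of $Z_\mu$ of positive degree is $\cR_\mu$.
\end{lemma}

\begin{proof}
Let $K\subset[n]$. Each block $B_b$ meets $K$ in at least $\mu_b-n+|K|$ elements. Hence $\prod_{i\in K}(t-x_i)$ is divisible in $A_\mu[t]$ by the monic polynomial
\[
  \prod_b(t-z_b)^{\max(\mu_b-n+|K|,\,0)}\in Z_\mu[t].
\]
Modulo the elements of $Z_\mu$ of positive degree, the coefficients of the remainder are, up to sign, the generators $e_j(K)$ of $\cI_\mu$. So $\cR_\mu$ surjects onto the quotient in question.

As in Lemma~\ref{lem:ring}, the rank of $A_\mu$ over $Z_\mu$ is $|\Pi_\mu|\prod_im_i(\mu)!$. This equals $n!/\prod_b\mu_b!=\dim\cR_\mu$. The graded Nakayama lemma now gives both claims.
\end{proof}

The forced zeros are described by the polynomial
\[
  \phi_\mu\coloneqq\prod_{a,b\,:\,\mu_a>\mu_b}(z_a-z_b)^{\mu_a-\mu_b-1}\in Z_\mu,
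\]
which has degree $c(\mu)$.

\begin{lemma}\label{lem:zeros}
Suppose $u\in A^{\fS_n}$ has zero image in $A_\nu$ for every $\nu$ with $k$ parts which is strictly dominated by $\mu$. Then the image of $u$ in $A_\mu$ lies in $\phi_\mu Z_\mu$.
\end{lemma}

\begin{proof}
We may write $u$ as a polynomial in the $p_j(z)$ and the $p_j(x)$. For $\nu\in\bC^k$, let $u_\nu(z)$ be the result of replacing each $p_j(x)$ by $\sum_l\nu_lz_l^j$. If $\nu$ lists the block sizes of $\pi$, then $u_\nu$ is the image of $u$ in $S_\pi$. In particular, the image of $u$ in $A_\mu$ is $u_\mu\in Z_\mu$.

Suppose $m\coloneqq\mu_a-\mu_b\ge2$. Obtain $\nu(y)$ from $\mu$ by subtracting $y$ from entry $a$ and adding $y$ to entry $b$. Then
\[
  \sum_l\nu(y)_l\,z_l^j=\sum_l\mu_lz_l^j-y(z_a-z_b)\,h_{j-1}(z_a,z_b).
\]
So there is a polynomial $\Psi(z,w)$ with $u_{\nu(y)}=\Psi(z,\,y(z_a-z_b))$ for all $y$.

For $y=1,\dots,m-1$, the decreasing rearrangement of $\nu(y)$ has $k$ positive parts and is strictly dominated by $\mu$. Hence $u_{\nu(y)}=0$ for these $y$, and $\Psi$ is divisible by $\prod_{y=1}^{m-1}(w-y(z_a-z_b))$. Setting $w=0$ shows that $(z_a-z_b)^{m-1}$ divides $u_\mu$. These factors are coprime for different pairs, so $\phi_\mu$ divides $u_\mu$. The quotient has the same symmetry as $u_\mu$ and $\phi_\mu$, so it lies in $Z_\mu$.
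\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
Totally order the partitions of $n$ with $k$ parts, refining dominance order. Let $\fa_\mu\subset A$ be the ideal of elements with zero image in $A_\nu$ for all $\nu<\mu$, and let $L_\mu$ be the image of $\fa_\mu$ in $A_\mu$. By Lemma~\ref{lem:ring}, the $L_\mu$ are the successive quotients of a filtration of $A$ by graded $\fS_n$-stable ideals.

Lemma~\ref{lem:zeros} gives $L_\mu^{\fS_n}\subset\phi_\mu Z_\mu$. The only invariants of $\cR_\mu$ are the constants, so \eqref{eq:count} gives
\[
  \sum_\mu\Hilb(L_\mu^{\fS_n};q)=\Hilb(A^{\fS_n};q)=\sum_\mu\Hilb(\phi_\mu Z_\mu;q).
\]
Every inclusion is therefore an equality. Since $L_\mu$ is an $S$-module, it follows that $L_\mu\supset\phi_\mu A_\mu$. The element $\phi_\mu$ is a nonzerodivisor in $A_\mu$. By Lemma~\ref{lem:Tanisaki} and \eqref{eq:count}, the Hilbert series of the $\phi_\mu A_\mu$ already sum to that of $A$. Hence
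\[
  L_\mu=\phi_\mu A_\mu,
\]
which is a copy of $A_\mu$ shifted by $c(\mu)$.

Now let $s\notin\Sigma$. By \eqref{eq:weights} and Lemma~\ref{lem:hsop}(ii), the images of $\beta_1(s),\dots,\beta_k(s)$ are a system of parameters for the polynomial ring $Z_\mu$. They form a regular sequence on $Z_\mu$, and so on the free module $A_\mu$. The filtration of $A$ therefore induces a filtration of $A(s)$. Its quotients are the modules $A_\mu\otimes_{Z_\mu}\bar Z_\mu$ shifted by $c(\mu)$, where
\[
  \bar Z_\mu\coloneqq Z_\mu/\langle\beta_1(s),\dots,\beta_k(s)\rangle,\qquad
  \Hilb(\bar Z_\mu;q)=\binom k{m_1(\mu),\dots,m_n(\mu)}_q .
\]
Choose a composition series of $\bar Z_\mu$ by graded ideals and tensor it with $A_\mu$. By Lemma~\ref{lem:Tanisaki}, each composition factor contributes one shifted copy of $\cR_\mu$. The shifts have generating function $P_\mu(q)$.
\end{proof}

\begin{example}
Let $n=4$ and $k=2$. Then $\phi_{(2,2)}=1$ and $\phi_{(3,1)}=z_1-z_2$. Every nonsingular fiber has one factor $\cR_{(2,2)}$ and two factors $\cR_{(3,1)}$. Accordingly,
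\[
  \Hilb(A(s);q)=(1+3q+2q^2)+(q+q^2)(1+3q)=1+4q+6q^2+3q^3 .
\]
\end{example}

\section{Further directions}\label{sec:further}

Theorem~\ref{thm:family}(iv) is not the only natural way to compare the two ends of the family. One may also include $V_{n,k}$ in $\Omega^r$ and project to $M(s)$. At $s=0$ this map is bijective, because the inner product is positive definite. It is therefore bijective for all but finitely many $s$. We have not been able to show that $s=1$ is not an exception. The question in that case goes back, we believe, to Rhoades and Wilson.

\begin{problem}
Is the map $V_{n,k}\to M(s)$ bijective for every real $s\ge0$? In particular, does $V_{n,k}$ map isomorphically onto the $r$-forms of the super coinvariant algebra?
\end{problem}

The ideals in Theorem~\ref{thm:filtration} are defined by vanishing conditions. We do not claim that at $s=1$ they are generated by subsets of the forms $\dif_I\Delta_n$, which is the stronger property asked about in \cite{Swa}.

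All of our results concern one set of commuting and one set of anticommuting variables. An operator theorem for two anticommuting sets was recently proved by Ercan \cite{Erc}.

\begin{problem}
Find a Cohen--Macaulay module and a family of parameters which play the same role for two sets of anticommuting variables.
\end{problem}

\end{document}
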